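\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lessapprox}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\MK}{\operatorname{dist_{MK}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\Hus}{\widetilde W_\hbar}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pure states beyond caustics]{Semiclassical evolution of pure states beyond caustics with singular interactions}
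\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the semiclassical limit of the three-dimensional Hartree equation with WKB initial data and interaction $\kappa|x|^{-a}$, for every $0<a<1$ and every real $\kappa$ independent of $\hbar$. When the first caustic is simple (of corank one), we prove that the monokinetic solution of the Vlasov equation continues uniquely as a $C^1$ sheet past the caustic, and that the Husimi function of the wave function converges to this continuation. No symmetry, analyticity, cut-off or averaging over the data is used. The proof propagates a scale-by-scale bound on the mass located away from the sheet. The Coulomb endpoint $a=1$ is not reached.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For a self-interacting system, the semiclassical limit should lead from the Hartree equation
\begin{equation}\label{hartree}
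i\hbar\partial_t\psi=-\tfrac{\hbar^2}2\Delta\psi+\phi\psi,\qquad \phi=\kappa\,G*|\psi|^2,\qquad x\in\bR^3,
\end{equation}
to the Vlasov equation
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf-\nabla\phi^{cl}\cdot\nabla_vf=0,\qquad \phi^{cl}=\kappa\,G*\int f\,dv .
\end{equation}
We consider $G(x)=|x|^{-a}$, with a coupling constant $\kappa$ of either sign which does not depend on $\hbar$. The basic semiclassical data are the WKB states, whose classical counterparts are monokinetic measures:
\begin{equation}\label{wkb}
\psi^{in}=Ae^{iS/\hbar},\qquad f^{in}=|A(x)|^2\,\delta(v-\nabla S(x)).
\end{equation}
The classical trajectories issued from \eqref{wkb} may cross in finite time. A caustic then appears: the density becomes unbounded, and several streams, which interfere at the quantum level, occupy the same region.

Golse and Paul \cite{GP} estimated a transport distance between the Husimi function of a quantum state and the solution of the Liouville equation, for $C^{1,1}$ potentials and data of low regularity (see also \cite{CH}). In \eqref{hartree} such a bound on the potential cannot be assumed. The regularity of $\phi$ is dictated by $|\psi|^2$, and it deteriorates at the caustic. The convergence results that we know for singular $G$ in dimension three form two groups.
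\begin{itemize}
\item The first concerns mixed states whose rank diverges as $\hbar\to0$. Conserved Schatten norms prevent concentration, and the limit holds for general phase space densities \cite{LP,MM,La,LS}. These hypotheses exclude \eqref{wkb}.
\item The second concerns monokinetic data, as long as the associated pressureless Euler system has a smooth solution \cite{Zh,AC,CM,GP2}. These results stop before the first caustic. For superpositions of smooth monokinetic phases, see \cite{BEH}.
\end{itemize}
Beyond caustics, pure states have been treated for interactions with a bounded continuous force \cite{LP}, and for couplings that vanish with $\hbar$ \cite{CMS}. For the one-dimensional Coulomb force, which is bounded, subsequences converge to weak solutions \cite{ZZM}, in a class where uniqueness can fail \cite{MMZ}. For an unbounded force of order one we know of no convergence result for \eqref{wkb} past a caustic. The use of \eqref{hartree} as a model of cold collisionless matter \cite{WK} rests on such a convergence.

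In this paper we do the following, for all $0<a<1$.
\begin{enumerate}
\item We construct the solution of \eqref{vlasov}--\eqref{wkb} past a first caustic of corank one, the ``pancake'' of Zel'dovich \cite{Ze}.
\item We show that it is the semiclassical limit of \eqref{hartree}, without extraction of subsequences.
\item We replace the WKB ansatz by an upper bound on the initial Husimi function, and give a geometric criterion for the persistence of the limit.
\end{enumerate}

The classical solution is carried by a three-dimensional sheet in phase space. Its density is unbounded, but the streams cross transversally. As a result the density at scale $r$, integrated in time along any particle trajectory, is $O(\log\frac1r)$. This keeps the sheet $C^1$.

The main difficulty is quantum mechanical. Interference fringes create a rapidly oscillating potential, which ejects mass from the sheet, and this mass could concentrate and produce large forces. Measure positions and velocities in units of $\sqrt\hbar$, with the wave function kept of size one. We prove that a ball of radius $R$, at distance comparable to $R$ from the sheet, contains a mass at most $R^{-1}$, up to a small power of $\hbar^{-1}$. A ball centred on the sheet contains a mass $R^3$. The exponent $-1$ is what Bernstein's inequality requires in dimension three. We can propagate it because, near a caustic of corank one, the velocities present at a given point are almost aligned. Three waves on the sheet therefore cannot excite resonantly a fourth wave away from it, and a normal form removes this interaction.

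Several of our tools are classical. Integration of a singular force along trajectories is central in \cite{Pf,HJ}, normal forms for dispersive equations go back to \cite{Sh}, and wave packet transforms are used for rough coefficients in \cite{KT}. From \cite{GP} we take the idea of replacing an ansatz by quantitative conditions on the data and of reading the result on Husimi functions.

The results are stated in Section \ref{mainr}, and the classical problem is solved in Section \ref{classical}. Section \ref{proofs} reduces the semiclassical statements to Theorem \ref{key}, which is proved in Sections \ref{static}, \ref{proofI} and \ref{proofII}. The appendix collects the facts on phase space localization that we use.

\section{Main results}\label{mainr}

Throughout the paper,
$$
G(x)=|x|^{-a},\qquad 0<a<1,\qquad \gamma:=1-a,\qquad\kappa\in\bR .
$$
We fix $A\in C_c^\infty(\bR^3)$ with $\|A\|_{L^2}=1$, a real phase $S\in C^\infty(\bR^3)$, and a compact convex set $\Omega$ containing the support of $A$. We put $\mu=|A(q)|^2dq$.

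For Schwartz data, \eqref{hartree} has a unique global solution. It belongs to $C^1(\bR;H^s)$ for all $s$, its $L^2$ norm is constant, and $x\psi\in C(\bR;L^2)$; see \cite{Caz}. Its Husimi function is the probability density
$$
\Hus[\psi](x,v)=(2\pi\hbar)^{-3}\Big|\int(\pi\hbar)^{-3/4}e^{-|y-x|^2/2\hbar-iv\cdot y/\hbar}\psi(y)\,dy\Big|^2 .
$$
We denote by $\MK$ the Monge--Kantorovich distance with cost $\min(1,|z-z'|)$. It metrizes the weak convergence of probability measures.

A \emph{sheet} is a map $Z=(X,V)\in C^1(\Omega;\bR^3\times\bR^3)$. A \emph{path} on an interval $I$ is a continuous map from $I$ to the space of sheets such that $\partial_tX=V$. We solve \eqref{vlasov} in the form $f(t)=Z(t)_\#\mu$, where $Z$ is a path satisfying
\begin{equation}\label{lagr}
\partial_tV(t,q)=-\kappa\int\nabla G\big(X(t,q)-X(t,q')\big)\mu(dq'),\qquad Z(0,q)=Z^{in}(q):=(q,\nabla S(q)).
\end{equation}

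\begin{Def}
A sheet $(X,V)$ is \emph{simple} if $X$ is injective and if, at each $q\in\Omega$ where $\nabla X(q)$ is not invertible, its kernel is a line $\bR e_0$ and $\nabla V(q)e_0$ is not in the range of $\nabla X(q)$.
\end{Def}

For solutions of \eqref{lagr} the matrix $\nabla X^T\nabla V$ is symmetric, so the last condition only says that $\nabla V(q)e_0\neq0$.

We shall see that \eqref{lagr} has a unique maximal solution for which $X(t)$ is an embedding. Its lifespan $t_c$ is the time of the first caustic.

\begin{Thm}\label{main1}
Assume that $t_c<\infty$ and that $Z(t)$ converges in $C^1(\Omega)$ to a simple sheet as $t\uparrow t_c$. Then there is $T>t_c$ such that $Z$ has a unique extension to a path solving \eqref{lagr} on $[0,T]$, and the solution of \eqref{hartree} with $\psi(0)=Ae^{iS/\hbar}$ satisfies
\begin{equation}\label{limit}
\lim_{\hbar\to0}\ \sup_{0\le t\le T}\MK\big(\Hus[\psi(t)],Z(t)_\#\mu\big)=0 .
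\end{equation}
\end{Thm}

In the next statement the hypotheses bear only on the data.

\begin{Cor}\label{cor}
Assume that the minimum over $\Omega$ of the lowest eigenvalue of $\nabla^2S$ is $-1/t_0<0$, that it is attained at a single point $q_*$, and that this eigenvalue is simple at $q_*$. Then there are $T>t_0$ and $\kappa_0>0$ such that, for $|\kappa|\le\kappa_0$, equation \eqref{lagr} has a unique solution on $[0,T]$ and \eqref{limit} holds for $\psi(0)=Ae^{iS/\hbar}$.

If $A(q_*)\ne0$, one can choose $T$ and $\kappa_0$ so that, at time $T$, the classical density is unbounded and at least three streams coexist on a set of positive measure.
\end{Cor}

The constant $\kappa_0$ does not depend on $\hbar$. Moreover \eqref{hartree} and \eqref{wkb} are invariant under $(\hbar,\kappa,S,t)\mapsto(b\hbar,b^2\kappa,bS,t/b)$. Hence the corollary covers any given $\kappa$, for the phases $bS$ with $b$ large.

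Both statements are special cases of the two theorems below. For a path $Z$ we put
$$
P(t,x,r)=\{q\in\Omega:\ |X(t,q)-x|\le r\}.
$$

\begin{Def}\label{adm}
A sheet $Z_*$ is \emph{admissible} if there are $\eta,C>0$ such that every path $Z$ on an interval $I$ of length at most $1$, with $\sup_I\|Z(t)-Z_*\|_{C^1}\le\eta$, has the following properties for all $t\in I$, $x\in\bR^3$, $q,q'\in\Omega$ and $0<r\le s$.
\begin{enumerate}
\item[(G0)] $|Z(t,q)-Z(t,q')|\ge|q-q'|/C$.
\item[(G1)] $P(t,x,r)\cap B(q,s)$ can be covered by $Cs/r$ balls of radius $r$.
\item[(G2)] $\int_I|P(t,X(t,q),r)|\,dt\le Cr^3\log(2+1/r)$.
\item[(G3)] If $q_1,q_2,q_3\in P(t,x,r)$, and if $k=V(t,q_3)-V(t,q_2)$ and $l=V(t,q_3)-V(t,q_1)$ have length at least $Cr$, then $|k\cdot l|\ge\frac12|k||l|$.
\end{enumerate}
A path is admissible if all its values are.
\end{Def}

By definition the admissible sheets form an open subset of $C^1(\Omega;\bR^6)$.

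\begin{Thm}\label{main2}
Every simple sheet is admissible. Equation \eqref{lagr} has a maximal admissible solution, on an interval $[0,T_*)$ with $T_*>0$, and any path solving \eqref{lagr} agrees with it on their common interval. If $T_*<\infty$, then $Z(t)$ does not converge in $C^1$ to an admissible sheet as $t\uparrow T_*$.
\end{Thm}

\begin{Thm}\label{main3}
Let $\psi^{in}_\hbar$ be normalized Schwartz functions such that $\Hus[\psi^{in}_\hbar]\to Z^{in}_\#\mu$ weakly and
\begin{equation}\label{init}
\Hus[\psi_\hbar^{in}](z)\le C\hbar^{-3/2}\big(1+\hbar^{-1/2}\dist(z,Z^{in}(\Omega))\big)^{-7},\qquad z\in\bR^6 .
\end{equation}
Then the corresponding solutions of \eqref{hartree} satisfy \eqref{limit} for every $T<T_*$.
\end{Thm}

\begin{Rmk}
The Coulomb case $a=1$ remains open. We use $\gamma>0$ in two essential ways: to sum $r^\gamma\log\frac1r$ over the small scales, and to make the effective coupling $\kappa\hbar^{\gamma/2}$ at the scale $\sqrt\hbar$ small. We also claim nothing after $T_*$, and we give no rate in \eqref{limit}.
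\end{Rmk}

\section{Classical sheets and proof of Theorem \ref{main2}}\label{classical}

\begin{Lem}\label{simple}
Every simple sheet $Z_*$ is admissible.
\end{Lem}

\begin{proof}
The map $Z_*$ is an injective immersion of a compact convex set, so it is bi-Lipschitz. This gives (G0) for small $\eta$. For any $r_0>0$, properties (G1)--(G3) are trivial in the range $r\ge r_0$ if $C$ is large.

Since $X_*$ is injective, the sets $P(t,x,r)$ and $\bigcup_tP(t,X(t,q),r)$ with $r\le r_0$ have arbitrarily small diameter when $r_0$ and $\eta$ are small. By compactness it is therefore enough to consider labels in a small ball around an arbitrary $q_*\in\Omega$. Write $\mathsf X=\nabla X_*(q_*)$ and $\mathsf V=\nabla V_*(q_*)$, and let $\Delta$ denote differences between two labels at the same time. Given $\beta>0$, we choose the ball and $\eta$ so that
$$
|\Delta X-\mathsf X\Delta q|+|\Delta V-\mathsf V\Delta q|\le\beta|\Delta q| .
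$$
If $\mathsf X$ is invertible and $\beta$ is small, then $P(t,x,r)$ has diameter $O(r)$, and (G1)--(G3) follow.

Otherwise let $e_0$ be a unit vector in $\ker\mathsf X$, let $e=\mathsf Ve_0$, and let $\pi$ be the projection on the range of $\mathsf X$ along $e$. Denote by $\Delta q^\perp$ the component of $\Delta q$ orthogonal to $e_0$. With $C$ independent of $\beta$,
\begin{equation}\label{perp}
|\Delta q^\perp|\le C|\pi\Delta X|+C\beta|\Delta q| .
\end{equation}
Consider a set all of whose pairs of points satisfy $|\Delta q^\perp|\le Cr+\frac12|\Delta q|$. Its slices of thickness $r$ orthogonal to $e_0$ have diameter $O(r)$. So its intersection with a ball of radius $s\ge r$ is covered by $O(s/r)$ balls of radius $r$. Together with \eqref{perp}, this proves (G1).

If $|\Delta q|\ge r/\beta$ and $|\Delta X|\le2r$ at some time, then $|\Delta q^\perp|\le C\beta|\Delta q|$, and hence
\begin{equation}\label{cone}
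\Delta V=(e_0\cdot\Delta q)\,e+O(\beta|\Delta q|)\quad\text{at all times.}
\end{equation}
Thus $\Delta V$ makes an angle $O(\beta)$ with the line $\bR e$. This proves (G3).

For (G2), fix $q$. The labels within $r/\beta$ of $q$ contribute $O(r^3)$. For $s=2^jr/\beta$, let $E_s$ be the set of $q'\in\bigcup_tP(t,X(t,q),r)$ with $s\le|q'-q|<2s$. By \eqref{cone}, each such $q'$ belongs to $P(t,X(t,q),r)$ for a total time at most $Cr/s$. Let $q',q''\in E_s$ belong to this set at times $t'$ and $t''$ respectively. Then
$$
X(t',q'')-X(t',q')=y+O(r),\qquad y=\int_{t''}^{t'}\big(V(t,q'')-V(t,q)\big)dt .
$$
It follows that $|y|\le C|q''-q'|+2r$, while $|\pi y|\le C\beta|y|$ by \eqref{cone}. Now \eqref{perp} gives $|(q''-q')^\perp|\le Cr+C\beta|q''-q'|$. By the slicing argument, $|E_s|\le Cr^2s$. Each of the $O(\log(2+1/r))$ values of $s$ therefore contributes $O(r^3)$.
\end{proof}

Let $Z^0$ be an admissible path on a compact interval. Splitting this interval into finitely many pieces, we find $\eta,C>0$ such that (G0)--(G3) hold for every path, on any subinterval, which stays within $\eta$ of $Z^0$ in $C^1$. We call this set of paths a \emph{tube} around $Z^0$.

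For a path in the tube, (G1) gives $|P(t,x,r)|\le Cr^2$. Since $a+1<2$, the force in \eqref{lagr} is bounded and continuous. Moreover, for $r\le1$ and any time interval $J$,
\begin{equation}\label{interp}
r^\gamma\min\big(\log(2+1/r),\,|J|/r\big)\le Cr^{\gamma/4}|J|^{\gamma/2}.
\end{equation}
Summing (G1) and (G2) over dyadic scales, we obtain
\begin{equation}\label{kato}
\sup_q\int_J\int_{|X(t,q)-X(t,q')|\le r}\frac{\mu(dq')\,dt}{|X(t,q)-X(t,q')|^{a+2}}\le C\min(1,r)^{\gamma/4}|J|^{\gamma/2},\qquad0<r\le\infty .
\end{equation}

\begin{Lem}\label{fixed}
Let $Z^0$ be an admissible free path, that is $\partial_tV^0=0$, and fix a tube around it. If $|\kappa||J|^{\gamma/2}$ is small enough, the evolution equation in \eqref{lagr} has a solution on $J$ which lies in the tube and equals $Z^0$ at the left endpoint of $J$. It satisfies $\|Z-Z^0\|_{C^1}\le C|\kappa||J|^{\gamma/2}$.
\end{Lem}

\begin{proof}
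For $Z$ in the tube, let $\widetilde Z$ have the prescribed initial value, with $\partial_t\widetilde X=\widetilde V$ and $\partial_t\widetilde V$ equal to the right side of \eqref{lagr}. Put
$$
\Gamma_Z(t,q)=-\kappa\int\nabla^2G\big(X(t,q)-X(t,q')\big)\mu(dq') .
$$
By \eqref{kato}, $\Gamma_Z$ is the limit in $C(\Omega;L^1(J))$ of the same expression with a smoothly truncated kernel, uniformly over the tube. Hence $\widetilde Z$ is a path, $\partial_t\nabla\widetilde V=\Gamma_Z\nabla X$, and $Z\mapsto\Gamma_Z$ is uniformly continuous on the tube for the sup norm of $X$. Also $\|\widetilde Z-Z^0\|_{C^1}\le C|\kappa||J|^{\gamma/2}$, so the tube is preserved.

The inequality
$$
|\nabla G(y)-\nabla G(y')|\le C|y-y'|\big(|y|^{-a-2}+|y'|^{-a-2}\big)
$$
and \eqref{kato} show that $Z\mapsto\widetilde Z$ is a contraction for the sup norm. The iterates $Z^n$ therefore converge uniformly. Furthermore
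$$
\|\nabla Z^{n+1}-\nabla Z^{m+1}\|_\infty\le\tfrac12\|\nabla Z^n-\nabla Z^m\|_\infty+o(1)\quad\text{as }n,m\to\infty,
$$
so they converge in $C^1$.
\end{proof}

The contraction estimate also shows that two continuous solutions of \eqref{lagr} which both satisfy \eqref{kato} are equal.

\begin{proof}[Proof of Theorem \ref{main2}]
The sheet $Z^{in}$ is simple. The free path issued from an admissible sheet is admissible for a short time. Lemmas \ref{simple} and \ref{fixed} thus give existence and the continuation criterion. A path which solves \eqref{lagr} and agrees with $Z$ up to a time $t<T_*$ is admissible slightly beyond $t$. It satisfies \eqref{kato} there, and so it continues to agree with $Z$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main3} and of Corollary \ref{cor}}\label{proofs}

Fix $T<T_*$ and a tube of radius $\eta$ around the solution $Z$ on $[0,T]$. Let $\psi$ be as in Theorem \ref{main3}.

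Let $p=-i\nabla$, and let $\chi\in C_c^\infty(B(0,2))$ be real, radial and equal to $1$ on $B(0,1)$. For a potential $\varphi$ we write
$$
\varphi_{\ge r}=\chi(rp)\varphi,\qquad\varphi_{<r}=\varphi-\varphi_{\ge r},\qquad\varphi_r=-r\partial_r\varphi_{\ge r},
$$
so that $\varphi_{\ge r}-\varphi_{\ge s}=\int_r^s\varphi_{r'}\,dr'/r'$. We have $G_r(x)=r^{-a}G_1(x/r)$, where $G_1$ is a Schwartz function with spectrum in $\{1\le|k|\le2\}$. The function $G_{\ge r}$ is bounded together with all its derivatives.

Let $\epsilon>0$ be small and $\Theta\ge1000$ be large, both to be fixed independently of $\hbar$, and set
$$
\sigma=\sqrt\hbar,\qquad D=\sigma^{-\epsilon},\qquad\delta=\sigma D .
$$
We compare $\psi$ with the sheet transported by its own smoothed potential. Let $Z^\hbar=(X^\hbar,V^\hbar)$ be the path defined by
$$
\partial_tV^\hbar=-\nabla\phi_{\ge\delta}(t,X^\hbar),\qquad Z^\hbar(0)=Z^{in}.
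$$

Most estimates are done in units of $\sigma$. The function $\Psi(t,x)=\psi(t,\sigma x)$ satisfies $\|\Psi\|_{L^2}^2=\sigma^{-3}$ and
\begin{equation}\label{micro}
i\partial_t\Psi=-\tfrac12\Delta\Psi+\Phi\Psi,\qquad\Phi=\hbar^{-1}\phi(t,\sigma\cdot)=\lambda\,G*|\Psi|^2,\qquad\lambda=\kappa\sigma^\gamma .
\end{equation}
Put $W=(Y,\partial_tY)=\sigma^{-1}Z^\hbar$ and $\Sigma_t=W(t,\Omega)$. For $z=(x,v)$ let $g_z(y)=\pi^{-3/4}e^{-|y-x|^2/2+iv\cdot(y-x)}$ and
$$
u(t,z)=(2\pi)^{-3/2}|\la g_z,\Psi(t)\ra|,\qquad\text{so that}\quad u(t,z)^2=\sigma^3\Hus[\psi(t)](\sigma z).
$$
The quantity that we propagate is
\begin{equation}\label{defM}
\cM(t)=\sup_{z\in\bR^6}\ \frac{R_t(z)}{D^4}\int_{B(z,R_t(z))}u(t,z')^2dz',\qquad R_t(z)=\max\Big(D,\frac{\dist(z,\Sigma_t)}\Theta\Big).
\end{equation}
For fixed $\hbar$, the expression in the supremum is continuous in $(t,z)$. It tends to $0$ as $|z|\to\infty$, uniformly on $[0,T]$, because $u^2$ has bounded second moments. So $\cM$ is continuous.

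Hypothesis \eqref{init} reads $u(0,z)^2\le C(1+\dist(z,\Sigma_0))^{-7}$. If $R_0(z)>D$, the integral in \eqref{defM} is then at most $C/R_0(z)$. If $R_0(z)=D$ it is at most $CD^3$, since the part of the ball within distance $s$ of $\Sigma_0$ has volume $O(D^3s^3)$. Thus $\cM(0)$ is bounded uniformly in $\hbar$.

Given $M>1+\sup_\hbar\cM(0)$, let $t_\hbar$ be the largest time in $[0,T]$ such that
\begin{equation}\label{boot}
\|Z^\hbar(t)-Z(t)\|_{C^1}\le\eta\quad\text{and}\quad\cM(t)\le M\qquad\text{for }0\le t\le t_\hbar .
\end{equation}

\begin{Thm}\label{key}
There are $\eta,\Theta,\epsilon$ and $M_0$ such that, for every fixed $M>1+\sup_\hbar\cM(0)$,
\begin{enumerate}[(I)]
\item $\displaystyle\sup_{t\le t_\hbar}\Big(\|Z^\hbar(t)-Z(t)\|_{C^1}+\MK\big(\Hus[\psi(t)],Z(t)_\#\mu\big)\Big)\to0$ as $\hbar\to0$;
\item $\displaystyle\sup_{t\le t_\hbar}\cM(t)\le M_0$ for all sufficiently small $\hbar$.
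\end{enumerate}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main3}]
Take $M>M_0$. For small $\hbar$ both inequalities in \eqref{boot} are strict at $t_\hbar$, so $t_\hbar=T$. Item (I) then gives \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Sheets whose first component is an embedding are simple and form an open set. So $t_c$ is well defined and $t_c\le T_*$. Under the hypothesis of the theorem, Theorem \ref{main2} gives $T_*>t_c$.

The Husimi function of $Ae^{iS/\hbar}$ converges to $Z^{in}_\#\mu$ \cite{LP}. To check \eqref{init} we may assume that $S$ has compact support. The phase $\sigma^{-2}S(\sigma x)$ then has uniformly bounded derivatives of each order $\ge2$. Integration by parts gives, for every $n$,
$$
u(0,x,v)\le C_n\la v-\sigma^{-1}\nabla S(\sigma x)\ra^{-n}\la\dist(x,\sigma^{-1}\Omega)\ra^{-n},
$$
where $\la y\ra=(1+|y|^2)^{1/2}$. This implies \eqref{init}, and Theorem \ref{main3} applies.
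\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Z^0=(q+t\nabla S,\nabla S)$. For $t\le t_0$, the map $X^0(t)$ is the gradient of a strictly convex function on $\Omega$, so it is injective. It degenerates only at $(t_0,q_*)$. There $\nabla V^0e_0=-e_0/t_0$ is orthogonal to the range of $\nabla X^0$. So $Z^0$ is admissible on $[0,t_0]$, and therefore on $[0,T]$ for some $T>t_0$. By Lemma \ref{fixed}, for small $\kappa$ we have $T_*>T$ and $Z=Z^0+O(\kappa)$ in $C^1$. Theorem \ref{main3} gives \eqref{limit}.

Suppose that $A$ does not vanish on a closed ball $\mathcal B$ centred at $q_*$. Take $T$ close to $t_0$, then $\kappa_0$ small. The Jacobian of $X(T)$ is negative at $q_*$ and positive on $\partial\mathcal B$. It vanishes at some interior point of $\mathcal B$, and the density is unbounded near the image of that point. Also $X(T)$ is uniformly close to the injective map $X^0(t_0)$, so its degree on $\mathcal B$ is $1$ near $X(T,q_*)$. Each regular value near this point has a preimage with negative Jacobian, hence at least three preimages. Their velocities are distinct by (G0).
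\end{proof}

\subsection*{Conventions}
From now on $t\le t_\hbar$, so that $Z^\hbar$ satisfies (G0)--(G3). Constants $C$ may depend on the data, $T$, $\Theta$ and $\epsilon$, but not on $M$ or $\hbar$. We write $\alpha\les\alpha'$ if $\alpha\le C_MD^{c}\alpha'$, where $C_M$ may also depend on $M$ and $c$ is an absolute exponent. In particular $\log(1/\sigma)\les1$. This notation is used finitely many times, and we fix $\epsilon<1$ so small that every quantity shown to be $\les\sigma^\gamma$ tends to $0$.

For $R\ge D$ we have $\sigma^{-1}\le R^{1/\epsilon}$. Hence a term $O(R^{-\infty})$, meaning $O(R^{-n})$ for every $n$, absorbs any power of $\sigma^{-1}$.

\section{Estimates at fixed time}\label{static}

We omit $t$ when possible. By (G0) and (G1), for $r\le s$,
\begin{equation}\label{cover}
\begin{aligned}
&\Sigma\cap B(z,s)&&\text{is covered by }C(s/r)^3\text{ balls of radius }r,\\
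&\Sigma\cap\big(B(x,r)\times B(v,s)\big)&&\text{is covered by }C\min\big(s/r,\,1+(\sigma r)^{-1}\big)\text{ balls of radius }r .
\end{aligned}
\end{equation}
Let $\cN(x,r)$ be one plus the least number of balls of radius $r$ that cover $\Sigma\cap(B(x,r)\times\bR^3)$, and let
$$
\nu(x,r)=\sum_{j\ge0}2^{-j}\cN(x,2^jr).
$$
This function measures the classical density at scale $r$. By \eqref{cover}, $\cN(x,r)\le C(s/r)\cN(x_0,s)$ whenever $B(x,r)\subset B(x_0,s)$. Consequently, for $r\le s$ and $|x-x_0|\le s$,
\begin{equation}\label{nu1}
\nu(x,r)\le C\frac sr\,\nu(x_0,s),\qquad\nu(x,s)\le C\frac sr\,\nu(x,r).
\end{equation}
In particular $\nu(x,r)\le C\la(x-x_0)/r\ra^2\nu(x_0,r)$ for all $x$ and $x_0$, which takes care of the tails of Schwartz kernels. Finally, \eqref{cover} and (G2) give
\begin{equation}\label{nu2}
\nu(t,x,r)\le C\Big(1+\frac1{\sigma r}\Big),\qquad\int_0^{t_\hbar}\nu(t,Y(t,q),r)\,dt\le C\log\Big(2+\frac1{\sigma r}\Big).
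\end{equation}

Set $\bar u=u*\la\cdot\ra^{-n}$ on $\bR^6$, with $n=7+2/\epsilon$. For $R=R(z)$,
$$
\|\bar u\|_{L^2(B(z,R))}\le C\|u\|_{L^2(B(z,2R))}+CR^{6-n}\sigma^{-3/2}.
$$
Since $R(\cdot)$ is $\Theta^{-1}$-Lipschitz, it follows that
\begin{equation}\label{ubar}
\int_{B(z,R(z))}\bar u^2\le C(1+\cM(t))\frac{D^4}{R(z)} .
\end{equation}

By Vitali's lemma we can cover $\bR^6$ by balls $B(z_i,R(z_i)/2)$ such that the $B(z_i,R(z_i)/10)$ are disjoint. We call them Whitney balls. Such a ball has level $R\in\{D,2D,4D,\dots\}$ if $R\le R(z_i)<2R$. It then lies within $3\Theta R$ of $\Sigma$. So the number of balls of level $R$ meeting a set $E$ is at most a constant times the covering number, at scale $R$, of the part of $\Sigma$ within $4\Theta R$ of $E$.

\begin{Lem}\label{density}
For $r\ge D$ one has $\int_{B(x,r)}|\Psi|^2\le CMr^3\nu(x,r)$.
\end{Lem}

\begin{proof}
The $x$-marginal of $u^2$ is $|\Psi|^2*|g_0|^2$, so it suffices to integrate $u^2$ over $B(x,r)\times\bR^3$. This set meets at most $C(r/R)^3\nu(x,r)$ Whitney balls of level $R\le r$, and at most $C\cN(x,CR)$ balls of level $R>r$. Each ball contributes at most $MD^4/R$. Summing over $R$ gives the claim.
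\end{proof}

Fix $h\in C_c^\infty(B(0,2))$ with $\sum_{j\in\bZ^3}h(\cdot-j)=1$.

\begin{Lem}\label{cubes}
Let $K\ge D$, $x_0\in\bR^3$, $B=B(x_0,20K)$ and $\Psi_j=h(p/K-j)\Psi$. Call the index $j$ \emph{far} if $\dist((x_0,Kj),\Sigma)\ge100K$, and \emph{near} otherwise. There are numbers $\omega_j\in[0,1]$ such that
\begin{gather}
\|\Psi_j\|_{L^\infty(B)}\les K\omega_j,\qquad\|\Psi_j\|_{L^2(B)}\les K^{3/2}\omega_j,\label{c1}\\
\|\Psi_j\|_{L^2(B)}\les K^{-1/2}\omega_j\qquad\text{if $j$ is far or }K=D,\label{c2}\\
\sum_j\omega_j^2\le C\nu(x_0,K),\qquad\sum_{|j-j_0|\le L}\omega_j\les L\quad\text{for all }j_0\text{ and }L\ge1.\label{c3}
\end{gather}
\end{Lem}

\begin{proof}
Let $Q_j=B(x_0,21K)\times B(Kj,2K)$. By Lemma \ref{A1},
\begin{equation}\label{fromA1}
|\Psi_j(y)|\le C\int_{B(Kj,2K)}\bar u(y,v)\,dv,\qquad\|\Psi_j\|_{L^2(B)}\le C\|\bar u\|_{L^2(Q_j)} .
\end{equation}
We also have $\bar u(y,v)\le C\bar u(y',v)$ for $|y-y'|\le1$. So the $L^2$ norm of $\bar u$ on a slice $\{y\}\times E$ is controlled by its norm on $B(y,1)\times E$.

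For near $j$ we set $\omega_j=1$. The Whitney balls meeting $Q_j$ have level $R\le CK$. There are at most $C(K/R)^3$ of each level, so \eqref{ubar} gives $\|\bar u\|_{L^2(Q_j)}^2\le CMK^3$. At most $C\min(K/R,1+(\sigma R)^{-1})$ of them meet a given slice. By the Cauchy--Schwarz inequality, each contributes $\les R^{3/2}R^{-1/2}=R$ to the integral in \eqref{fromA1}. The sum over the levels is $\les K$. This proves \eqref{c1} for near $j$.

For far $j$, the box $Q_j$ is covered by $O(1)$ Whitney balls of level at least $K/C$. We set
$$
\omega_j^2=\frac K{CMD^4}\int_{Q_j}\bar u^2,
$$
with $C$ so large that $\omega_j\le1$. Then \eqref{c1} and \eqref{c2} follow from \eqref{fromA1} and the Cauchy--Schwarz inequality. When $K=D$, \eqref{c2} is a consequence of \eqref{c1}.

It remains to prove \eqref{c3}. There are at most $C\nu(x_0,K)$ near indices, and at most $CL$ of them in a ball of radius $L$. Group the far indices according to the dyadic number $\ell$ for which $\dist((x_0,Kj),\Sigma)\in[\ell K,2\ell K)$. Consider the indices of one group that lie in a ball of radius $\ell$. Their boxes have bounded overlap, and are covered by $O(1)$ Whitney balls of level comparable to $\ell K$. These indices therefore satisfy
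$$
\sum\omega_j^2\le C/\ell,\qquad\text{and hence}\qquad\sum\omega_j\le C\ell .
$$
The whole group is covered by $C\cN(x_0,2\ell K)$ balls of radius $\ell$, which gives the first bound in \eqref{c3}. If $\ell\le L$, its part in $B(j_0,L)$ is covered by $C\min(L/\ell,1+(\sigma\ell)^{-1})$ such balls. If $\ell>L$, this part contributes at most $CL^{3/2}\ell^{-1/2}$ to $\sum\omega_j$. Summing over $\ell$ gives the second bound.
\end{proof}

\begin{Lem}\label{pot}
\begin{enumerate}[(a)]
\item For $\delta\le r\le1$, $s>0$, $q\in\Omega$ and any interval $J\subset[0,t_\hbar]$,
$$
\|\nabla\phi_r\|_\infty\le CMr^\gamma,\qquad\int_J\frac1s\osc_{B(X^\hbar(t,q),s)}\nabla\phi_r\ dt\le CMr^{\gamma/4}|J|^{\gamma/2}.
$$
The same bounds hold for $\phi^{cl}=\kappa G*(X_\#\mu)$ along $X$, for all $0<r\le1$ and with $M$ replaced by $1$.
\item For $R\ge D$ one has $|\nabla(\Phi_{\ge1/R}-\Phi_{\ge D})(x)|\les\sigma^\gamma R\,\nu(x,R)$ and $\|\Phi_{<1/R}\|_\infty\les\sigma^\gamma(1+(\sigma R)^{-1})$.
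\item $\|\nabla(\phi_{\ge\hbar}-\phi_{\ge\delta})\|_\infty+\hbar^{-1}\|\phi_{<\hbar}\|_\infty\les\sigma^\gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $r\ge1/D$ put $r'=\max(r,D)$. Lemma \ref{density} gives
\begin{equation}\label{lowfreq}
|\nabla^i\Phi_r(x)|\le CM\sigma^\gamma r^{-a-i}(r')^3\,\nu(x,r'),\qquad i=1,2 .
\end{equation}
In the original units and for $r\ge\delta$, this reads $|\nabla^i\phi_r(x)|\le CMr^{2+\gamma-i}\nu(x/\sigma,r/\sigma)$. The first bound in (a) follows from \eqref{nu2}. For the second, use $i=2$ if $s\le r$, and $i=1$ together with \eqref{nu1} if $s>r$. In both cases the integrand is at most $CMr^\gamma\nu(t,Y,\max(r,s)/\sigma)$. We conclude by \eqref{nu2} and \eqref{interp}. The rescaled classical density obeys the bound of Lemma \ref{density} at all scales, with $\nu$ built from $Z$, so the same argument applies to $\phi^{cl}$.

Let $K\ge D$. In $\Phi_{1/K}=\lambda G_{1/K}*|\Psi|^2$ we may replace $|\Psi|^2$ by $\sum_{|j-j'|\le6}\Psi_j\overline{\Psi_{j'}}$. By Lemma \ref{cubes}, this sum is $\les K^2\nu(y,K)$ at each point $y$. Hence
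$$
|\nabla^i\Phi_{1/K}(x)|\les\sigma^\gamma K^{i-\gamma}\nu(x,K),\qquad i=0,1 .
$$
For $K\le R$ we have $K\nu(x,K)\le CR\,\nu(x,R)$. We integrate against $dK/K$, and use \eqref{lowfreq} for the scales between $1/D$ and $D$. This gives (b). Item (c) is the case $R=1/\sigma$ of (b).
\end{proof}

\section{Proof of Theorem \ref{key} item (I)}\label{proofI}

It suffices to prove the convergence along a subsequence of any given sequence $\hbar\to0$. We assume that $t_\hbar\to\bar t$, and we extend $\psi$ and $Z^\hbar$ as constants after $t_\hbar$.

\subsection{Compactness}
By \eqref{boot} and \eqref{cover}, the Husimi mass at distance at least $1$ from $Z^\hbar(t,\Omega)$ is at most $CM\sigma^4D^4$, which tends to $0$.

Let $b\in C_c^\infty(\bR^6)$, and let $\Op_\hbar(b)$ be its semiclassical Weyl quantization. Schur's test gives
$$
\|[\varphi,\Op_\hbar(b)]\|\le C_b\min(\hbar\|\nabla\varphi\|_\infty,\|\varphi\|_\infty).
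$$
By Lemma \ref{pot} (a) and (c), for each fixed $r\le1$,
\begin{equation}\label{wigner}
\frac d{dt}\la\psi,\Op_\hbar(b)\psi\ra=\int\big(v\cdot\nabla_xb-\nabla\phi_{\ge r}\cdot\nabla_vb\big)\Hus[\psi]\,dxdv+O(C_bMr^\gamma)+o(1)
\end{equation}
on $[0,t_\hbar]$. Also $\la\psi,\Op_\hbar(b)\psi\ra=\int b\,\Hus[\psi]+o(1)$. By Ascoli's theorem we may assume that $\Hus[\psi(t)]\to\bar f(t)$ weakly, uniformly in $t$, where the $\bar f(t)$ are probability measures supported in a fixed compact set. We may also assume that $Z^\hbar\to\bar Z=(\bar X,\bar V)$ uniformly.

Let $\bar\rho$ be the $x$-marginal of $\bar f$. For fixed $r$, the function $\phi_{\ge r}$ and all its derivatives converge uniformly to $\kappa G_{\ge r}*\bar\rho$ and its derivatives. By Lemma \ref{pot} (a), $-\nabla\phi_{\ge\delta}$ then converges uniformly to the bounded continuous field
$$
F=-\kappa\lim_{r\to0}\nabla G_{\ge r}*\bar\rho .
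$$
On $[0,\bar t]$ we thus have $\partial_t\bar X=\bar V$ and $\partial_t\bar V=F(t,\bar X)$. By \eqref{wigner},
\begin{equation}\label{liou}
\partial_t\bar f+v\cdot\nabla_x\bar f+F\cdot\nabla_v\bar f=0,\qquad\bar f(0)=Z^{in}_\#\mu .
\end{equation}

\subsection{Identification of the limit}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}: a weakly continuous family of probability measures solving a continuity equation, with a vector field square integrable against this family, is the family of time marginals of a probability measure on the integral curves of the field. So $\bar f$ is carried by solutions of $\ddot x=F(t,x)$ issued from the points $Z^{in}(q)$.

Such a solution is unique. Indeed, Lemma \ref{pot} (a) gives in the limit
$$
\int_J\osc_{B(\bar X(t,q),s)}F\ dt\le CM|J|^{\gamma/2}s\qquad\text{for all }s>0 .
$$
If $x$ and $\bar X(\cdot,q)$ have the same Cauchy data at the left endpoint of $J$, then $s=\max_J|x-\bar X|$ satisfies $s\le CM|J|^{1+\gamma/2}s$. So $s=0$ when $J$ is short. It follows that $\bar f=\bar Z_\#\mu$.

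The bounds $|P(t,x,r)|\le Cr^2$ and \eqref{kato} pass from $X^\hbar$ to $\bar X$. The first shows that $F=-\kappa\nabla G*\bar\rho$, so that $\bar Z$ solves \eqref{lagr}. The second shows that $\bar Z=Z$ on $[0,\bar t]$, by the remark following Lemma \ref{fixed}.

\subsection{Convergence in $C^1$}
We have $\partial_t^2\nabla X^\hbar=-\nabla^2\phi_{\ge\delta}(t,X^\hbar)\nabla X^\hbar$. Letting $s\to0$ in Lemma \ref{pot} (a), we see that the scales below $r$ contribute $O(Mr^{\gamma/4})$ to the coefficient in $L^\infty_qL^1_t$, and likewise for $\phi^{cl}$. The contribution of the scales above $r$ converges uniformly. So the coefficient converges in $L^\infty_qL^1_t$ to $-\nabla^2\phi^{cl}(t,X)$. Gronwall's lemma gives $\sup_{t\le t_\hbar}\|Z^\hbar-Z\|_{C^1}\to0$, and (I) is proved. \qed

\medskip
We record a consequence. For $R\ge D$ and $q\in\Omega$, let
$$
\Lambda(t)=\frac1R\ \sup_{|x-Y(t,q)|\le2\Theta R}\big|\nabla\Phi_{\ge1/R}(t,x)-\nabla\Phi_{\ge D}(t,Y(t,q))\big| .
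$$

\begin{Lem}\label{tidal}
Uniformly in $R$, $q$ and $J\subset[0,t_\hbar]$, one has $\int_J\Lambda\,dt\le C|J|^{\gamma/2}+o(1)$, with $C$ independent of $M$.
\end{Lem}

\begin{proof}
The contribution of $\Phi_{\ge1/R}-\Phi_{\ge D}$ is $\les\sigma^\gamma$, by Lemma \ref{pot} (b) and \eqref{nu2}. The rest of $\Lambda$ is at most $2\Theta s^{-1}\osc_{B(X^\hbar,s)}\nabla\phi_{\ge\delta}$, with $s=2\Theta\sigma R$. Fix $r$. The scales below $r$ contribute $O(Mr^{\gamma/4})$ to the integral. In the remaining term we may replace $(\phi_{\ge r},X^\hbar)$ by $(\phi^{cl}_{\ge r},X)$, with an error $o(1)$ uniform in $s$. By Lemma \ref{pot} (a) the resulting integral is at most $C|J|^{\gamma/2}$. Let $\hbar\to0$ and then $r\to0$.
\end{proof}

\section{Proof of Theorem \ref{key} item (II)}\label{proofII}

Let $\tau\le1/4$ be a small time step. Fix $t_1\le t_\hbar$ and $z_1\in\bR^6$, and put $t_0=\max(0,t_1-\tau)$ and $R=R_{t_1}(z_1)$. We estimate the mass in $B(z_1,R)$ at time $t_1$, uniformly in $t_1$ and $z_1$.

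\subsection{A moving cut-off}
Choose $q$ such that $W(t_1,q)$ is a point of $\Sigma_{t_1}$ closest to $z_1$. Let $z(t)=(x(t),v(t))$ solve
$$
\dot x=v,\qquad\dot v=\partial_t^2Y(t,q),\qquad z(t_1)=z_1 .
$$
On $[t_0,t_1]$ the vector $z(t)-W(t,q)$ changes by at most $\tau$ times its final length. By (G0) and \eqref{boot}, each vector $W(t,q')-W(t,q)$ changes by at most $1/8$ of its final length, provided that $\eta$ and $\tau$ are small in terms of $Z$ alone. This fixes $\eta$. We obtain
\begin{equation}\label{staysfar}
\tfrac12\dist(z_1,\Sigma_{t_1})\le\dist(z(t),\Sigma_t)\le|z(t)-W(t,q)|\le\tfrac54\dist(z_1,\Sigma_{t_1})\le\tfrac54\Theta R .
\end{equation}
In particular $R_t$ is comparable to $R$ on $B(z(t),30R)$. Define the seminorm
$$
\|F\|_*=\big\|\chi\big((p-v(t))/10R\big)F\big\|_{L^2(B(x(t),5R))} .
$$
By Lemma \ref{A1} and \eqref{ubar},
\begin{equation}\label{psistar}
\|\Psi(t)\|_*\le C(1+\cM(t))^{1/2}D^2R^{-1/2}.
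\end{equation}

Let $\alpha\in C_c^\infty(\bR^6)$ be real, supported in $B(0,3)$ and equal to $1$ on $B(0,2)$. Let $\Pi(t)$ be the Weyl quantization, with Planck constant $1$, of
$$
\alpha\Big(\frac{x-x(t)-(t-t_1)(v-v(t))}R,\frac{v-v(t)}R\Big).
$$
This symbol is supported in $B(z(t),4R)$. It is transported by the flow of the Hamiltonian $\frac12|v|^2+x\cdot\nabla\Phi_{\ge D}(t,Y(t,q))$, for which Egorov's theorem is exact. Setting
$$
\cD=i\partial_t+\tfrac12\Delta-\Phi_{\ge1/R},\qquad\Xi(t,x)=\Phi_{\ge1/R}(t,x)-x\cdot\nabla\Phi_{\ge D}(t,Y(t,q)),
$$
we therefore have $[\cD,\Pi]=-[\Xi,\Pi]$. Moreover $|\nabla\Xi|\le\Lambda R$ on $B(x(t),20R)$. Since $\Phi_{\ge1/R}$ is real, Lemma \ref{A2} gives, for any $F\in C^1([t_0,t_1];H^2)$,
\begin{equation}\label{energy}
\frac d{dt}\|\Pi F\|_{L^2}\le C\Lambda\|F\|_*+C\|\cD F\|_*+O(R^{-\infty})\big(\|F\|_{L^2}+\|\cD F\|_{L^2}\big).
\end{equation}

\subsection{The normal form}
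For a symbol $b(k,l)$, let $\cT_b$ be the operator, linear in its first two arguments and antilinear in the third, which sends the plane waves of frequencies $\xi_1,\xi_2,\xi_3$ to $b(k,l)e^{i\xi\cdot x}$, where
$$
\xi=\xi_1+\xi_2-\xi_3,\qquad k=\xi_1-\xi=\xi_3-\xi_2,\qquad l=\xi_2-\xi=\xi_3-\xi_1 .
$$
If $\check b$ is the inverse Fourier transform of $b$, then
\begin{equation}\label{kernel}
\cT_b(F_1,F_2,F_3)(x)=\iint\check b(y,y')\,F_1(x+y')F_2(x+y)\overline{F_3(x+y+y')}\,dydy' .
\end{equation}
We abbreviate $\cT_b(\Psi,\Psi,\Psi)$ to $\cT_b$. Equation \eqref{micro} becomes
$$
\cD\Psi=\Phi_{<1/R}\Psi=\lambda\cT_m,\qquad m(k,l)=\widehat G(k)\big(1-\chi(k/R)\big),\qquad\widehat G(k)=c_a|k|^{-2-\gamma}.
$$
Let $\zeta_0$ be smooth, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ outside $[-\frac13,\frac13]$. Define
$$
\zeta(k,l)=\big(1-\chi(l/R)\big)\,\chi(\sigma l/R)\,\zeta_0\Big(\frac{k\cdot l}{|k||l|}\Big),\qquad b=\frac{m\zeta}{k\cdot l},\qquad\Psi^\sharp=\Psi+\lambda\cT_b .
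$$
Since $|\xi_1|^2+|\xi_2|^2-|\xi_3|^2-|\xi|^2=-2k\cdot l$, we find
\begin{equation}\label{nf}
\cD\Psi^\sharp=\lambda\big(\cT_{m(1-\zeta)}+\cE_1+\cE_2\big),
\end{equation}
where $\cE_1=\cE[\Phi_{\ge1/R}]-\Phi_{\ge1/R}\cT_b$, $\cE_2=\cE[\Phi_{<1/R}]$, and
$$
\cE[\varphi]=\cT_b(\varphi\Psi,\Psi,\Psi)+\cT_b(\Psi,\varphi\Psi,\Psi)-\cT_b(\Psi,\Psi,\varphi\Psi).
$$

\begin{Lem}\label{tri}
If $\Theta$ is large enough in terms of the constant in (G3), then for $t\in[t_0,t_1]$ and small $\hbar$,
$$
\|\cT_b\|_*\les R^{-1/2},\qquad\|\cT_{m(1-\zeta)}\|_*+\|\cE_1\|_*+\|\cE_2\|_*\les(\nu+\Lambda)R^{-1/2},
$$
where $\nu=\nu(t,x(t),R)$. The $L^2(\bR^3)$ norms of these four functions are $\les R^C$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{cubes} with $K=R$ and $x_0=x(t)$, and we write $F_j=h(p/R-j)F$ for any function $F$.

\emph{Step 1: decomposition.} Let $\mathsf b$ be one of the symbols $m$, $m(1-\zeta)$, $b$. Expand $\cT_{\mathsf b}$ as a sum of terms $\cT_{\mathsf b}(\Psi_{j_1},\Psi_{j_2},\Psi_{j_3})$. In each term we may localize the symbol smoothly to a neighbourhood of size $O(R)$ of $(k,l)=R(j_3-j_2,j_3-j_1)$. The same localization remains valid if one of the arguments is multiplied by $\Phi_{\ge1/R}$, whose spectrum lies in $B(0,2R)$. Each derivative of $\mathsf b$ gains a factor $1/R$. So the kernel of the localized symbol is bounded, for every $n$, by
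\begin{equation}\label{kerbound}
C_n\,\mathsf B\,R^6\la Ry\ra^{-n}\la Ry'\ra^{-n},
\end{equation}
where
$$
\mathsf B=\begin{cases}R^{-2}\la j_3-j_2\ra^{-2}&\text{for }m\text{ and }m(1-\zeta),\\[2pt]
R^{-4}\la j_3-j_2\ra^{-3-\gamma}\la j_3-j_1\ra^{-1}\mathbf 1_{|j_3-j_1|\le C/\sigma}&\text{for }b.\end{cases}
$$
Apply to the sum a smooth frequency cut-off at scale $R$, supported in $B(Rj_0,21R)$. Only the triples with
\begin{equation}\label{relevant}
|j_1+j_2-j_3-j_0|\le30
\end{equation}
remain. For these, $j_3-j_2=j_1-j_0+O(1)$ and $j_3-j_1=j_2-j_0+O(1)$.

We first use global norms. Let $n_j=\|\Psi_j\|_{L^2}$, so that $\|\Psi_j\|_\infty\le CR^{3/2}n_j$ and $\|n\|_{\ell^2}\le C\sigma^{-3/2}$. As $\la\cdot\ra^{-2}\in\ell^2(\bZ^3)$, the sum of $\mathsf B\,n_{j_1}n_{j_2}n_{j_3}$ over \eqref{relevant} is at most $C\sigma^{-9/2}$. By \eqref{kerbound}, the region $|y|+|y'|\ge R$ in \eqref{kernel} therefore contributes $O(R^{-\infty})$ in total, and so does the spatial tail of the frequency cut-off. The same is true in the presence of a factor $\Phi_{\ge1/R}$ or $\Phi_{<1/R}$, since their sup norms are $\les R^C$.

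Up to $O(R^{-\infty})$, the norm of the frequency-localized sum in $L^2(B(x_0,\varrho R))$ is thus at most
\begin{equation}\label{sum}
C\sum_{\eqref{relevant}}\mathsf B\,\|\Psi_{j_1}\|\,\|\Psi_{j_2}\|\,\|\Psi_{j_3}\| .
\end{equation}
Here the norms are taken on $B(x_0,(\varrho+3)R)$. In each term one factor of our choice is measured in $L^2$ and the other two in $L^\infty$. We shall use $\varrho=5$ and $\varrho=8$.

For the bounds in $L^2(\bR^3)$ we also sum in $\ell^2$ over $j_0$. The autocorrelation of $(n_j)$ is bounded by $\|n\|_{\ell^2}^2$, and convolution with $\la\cdot\ra^{-3-\gamma}$ is bounded on $\ell^2$. This treats $\cT_b$, $\cE_1$ and $\cE_2$. It also treats $\cT_{m\zeta}$: this symbol vanishes for $|l|>2R/\sigma$, so we may sum over the $O(\sigma^{-3})$ values of $j_3-j_1$ and, for each of them, use $\sum_{j_1}n_{j_1}n_{j_3}\le\|n\|_{\ell^2}^2$. Finally $\cT_m=(G_{<1/R}*|\Psi|^2)\Psi$ is bounded as in Lemma \ref{pot} (b).

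\emph{Step 2: two sums.} By \eqref{c3} and the Cauchy--Schwarz inequality,
\begin{equation}\label{S1}
\sum_{\eqref{relevant}}\la j_1-j_0\ra^{-2}\omega_{j_1}\omega_{j_2}\omega_{j_3}\le C\nu\sum_{j_1}\la j_1-j_0\ra^{-2}\omega_{j_1}\les\nu .
\end{equation}
Next, for fixed $j_1$, each dyadic shell in $|j_2-j_0|$ contributes $\les1$ to $\sum\la j_2-j_0\ra^{-1}(\omega_{j_2}+\omega_{j_3})$. Hence
\begin{equation}\label{S2}
\sum_{\eqref{relevant},\ |j_2-j_0|\le C/\sigma}\la j_1-j_0\ra^{-3-\gamma}\la j_2-j_0\ra^{-1}(\omega_{j_2}+\omega_{j_3})\les1 .
\end{equation}
From \eqref{sum}, \eqref{c1} and \eqref{S1} we obtain, for every $j_0$,
\begin{equation}\label{crude}
\|(\Phi_{<1/R}\Psi)_{j_0}\|_{L^2(B(x_0,8R))}\les\nu R^{3/2}.
\end{equation}
In the rest of the proof $j_0$ is a lattice point closest to $v(t)/R$. From \eqref{sum}, \eqref{c1} and \eqref{S2} we obtain
$$
\|\cT_b\|_*\les R^{-4}\cdot R^2\cdot R^{3/2}=R^{-1/2}.
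$$

\emph{Step 3: the resonant term.} Suppose first that $R>D$, so that $\dist(z(t),\Sigma_t)\ge\Theta R/2$ by \eqref{staysfar}. We claim that a triple \eqref{relevant} of near indices does not contribute to $\cT_{m(1-\zeta)}$.

For such a triple there are points $(y_i,v_i)\in\Sigma_t$ with $|y_i-x_0|\le100R$, and with $|\xi_i-v_i|\le102R$ on the spectrum of $\Psi_{j_i}$. We also have $|\xi-v(t)|\le37R$. Hence $k=\xi_1-\xi$ and $l=\xi_2-\xi$ have length at least $\Theta R/2-239R\ge\Theta R/4$. On the other hand, $k$ and $l$ are within $204R$ of $v_3-v_2$ and $v_3-v_1$ respectively. If $\Theta$ is large, (G3) applies and gives $|k\cdot l|>\frac13|k||l|$. Finally $|l|\le C/\sigma+204R\le R/\sigma$ for small $\hbar$. So $\zeta(k,l)=1$, which proves the claim.

Every contributing triple therefore contains a far index. We measure the corresponding factor in $L^2$ and use \eqref{c2}. If $R=D$, then \eqref{c2} holds for every index. In both cases \eqref{S1} gives
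$$
\|\cT_{m(1-\zeta)}\|_*\les R^{-2}\cdot R^2\cdot R^{-1/2}\,\nu .
$$

\emph{Step 4: the remainders.} Each term in the expansion of $\cE_1$ has the form \eqref{kernel}, with the additional factor
$$
\Phi_{\ge1/R}(x+y')+\Phi_{\ge1/R}(x+y)-\Phi_{\ge1/R}(x+y+y')-\Phi_{\ge1/R}(x).
$$
This second difference annihilates linear functions, so we may replace $\Phi_{\ge1/R}$ by $\Xi$. It is then at most $2\Lambda R|y|$ for $x\in B(x_0,6R)$ and $|y|+|y'|\le R$. The factor $R|y|$ is absorbed by \eqref{kerbound}. The estimate of $\cT_b$ thus gives $\|\cE_1\|_*\les\Lambda R^{-1/2}+O(R^{-\infty})$.

In each of the three terms of $\cE_2$, we decompose $\Phi_{<1/R}\Psi$ itself in frequency, and measure its pieces in $L^2$ by \eqref{crude}. The two factors $\Psi$ are measured in $L^\infty$. They provide at least one of the weights $\omega_{j_2}$, $\omega_{j_3}$. So \eqref{S2} gives $\|\cE_2\|_*\les R^{-4}\cdot R^2\cdot\nu R^{3/2}$. Since $\nu\ge1$, the terms $O(R^{-\infty})$ are absorbed.
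\end{proof}

\subsection{End of the proof}
This fixes $\Theta$. We apply \eqref{energy} to $F=\Psi^\sharp$ and integrate over $[t_0,t_1]$. By \eqref{nu1}, \eqref{nu2} and Lemma \ref{tidal}, $\int(\nu+\Lambda)\,dt\les1$. By \eqref{nf} and Lemma \ref{tri}, all the terms carrying the factor $\lambda$, including those at the endpoints, add up to $\les\sigma^\gamma R^{-1/2}$. Using Lemma \ref{A2} (i) at $t_0$ and (iii) at $t_1$, we get
$$
\|u(t_1)\|_{L^2(B(z_1,R))}\le C\|\Psi(t_0)\|_*+C\int_{t_0}^{t_1}\Lambda\,\|\Psi\|_*\,dt+o(1)R^{-1/2}.
$$
Let $\mathcal A(t)=\sup_{s\le t}(1+\cM(s))^{1/2}$. We multiply by $R^{1/2}D^{-2}$, use \eqref{psistar} and Lemma \ref{tidal}, and take the supremum over $z_1$. This gives
$$
\cM(t_1)^{1/2}\le C_1\mathcal A(t_0)+\big(C_1\tau^{\gamma/2}+o(1)\big)\mathcal A(t_1)+o(1),
$$
where $C_1$ depends neither on $M$ nor on $\tau$. Choose $\tau$ so that also $C_1\tau^{\gamma/2}\le1/4$. For small $\hbar$ it follows that
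$$
\mathcal A(t)\le(4+2C_1)\,\mathcal A\big(\max(0,t-\tau)\big),\qquad t\le t_\hbar .
$$
Hence (II) holds with
$$
M_0=(4+2C_1)^{2\lceil T/\tau\rceil}\big(1+\sup_\hbar\cM(0)\big),
$$
which does not depend on $M$. \qed

\appendix
\section{Phase space localization}

Here the Planck constant is $1$. We write $U[F](z)=(2\pi)^{-3/2}|\la g_z,F\ra|$, so that $u=U[\Psi]$. Recall that $\bar u=u*\la\cdot\ra^{-n}$ and that $F=(2\pi)^{-3}\int\la g_z,F\ra g_z\,dz$.

\begin{Lem}\label{A1}
Let $h\in C_c^\infty(B(0,2))$, let $K,r\ge1$, and put $H=h((p-v_0)/K)$ and $E=B(v_0,2K)$. Then
$$
|H\Psi(y)|\le C\int_E\bar u(y,v)\,dv,\qquad\|H\Psi\|_{L^2(B(x_0,r))}\le C\|\bar u\|_{L^2(B(x_0,r)\times E)} .
$$
\end{Lem}

\begin{proof}
Integration by parts on the Fourier side gives $|\la g_z,Hg_{z'}\ra|\le C_N\la z-z'\ra^{-N}\la\dist(v,E)\ra^{-N}$ for all $N$, where $z=(x,v)$. By the inversion formula,
$$
U[H\Psi](z)\le C_N\la\dist(v,E)\ra^{-N}\bar u(z).
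$$
For any $F$ we have $|F(y)|\le C\int e^{-|x-y|^2/2}U[F](z)\,dz$ and $\|F\|_{L^2(B(x_0,r))}\le C\|U[F]\|_{L^2(B(x_0,r)\times\bR^3)}$. Both claims follow, because $\bar u(z)\le C\la z-z'\ra^n\bar u(z')$ and $N$ is arbitrary.
\end{proof}

\begin{Lem}\label{A2}
Let $R\ge1$ and $z_0=(x_0,v_0)$. Let $\Pi$ be the Weyl quantization of a real symbol $\alpha_R$ supported in $B(z_0,4R)$, with $|\partial^\beta\alpha_R|\le C_\beta R^{-|\beta|}$. Put $\|F\|_*=\|\chi((p-v_0)/10R)F\|_{L^2(B(x_0,5R))}$. The following bounds hold up to errors $O(R^{-\infty})\|F\|_{L^2}$.
\begin{enumerate}[(i)]
\item $\|\Pi F\|_{L^2}\le C\|F\|_*$.
\item Let $\Xi(x)=\varphi(x)+w\cdot x$, where $\varphi$ has spectrum in $B(0,2R)$ and $\|\varphi\|_\infty+|w|\le CR^C$. If $|\nabla\Xi|\le\Lambda R$ on $B(x_0,5R)$, then $\|[\Xi,\Pi]F\|_{L^2}\le C\Lambda\|F\|_*$.
\item If $\alpha_R=1$ on $B(z_0,2R)$, then $\|U[F]\|_{L^2(B(z_0,R))}\le\|\Pi F\|_{L^2}$.
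\end{enumerate}
\end{Lem}

\begin{proof}
For every $N$, the kernel of $\Pi$ is bounded by
$$
C_NR^3\la R(x-y)\ra^{-N}\,\mathbf 1_{|(x+y)/2-x_0|\le4R},
$$
and the analogous bound holds on the Fourier side. The latter shows that $\Pi\,\mathbf 1_{|p-v_0|\ge5R}=O(R^{-\infty})$, and similarly for $[w\cdot x,\Pi]$. Multiplication by $\varphi$ shifts frequencies by at most $2R$. So in (i) and (ii) we may replace $F$ by $\chi((p-v_0)/10R)F$.

The part of the kernel where $|x-y|\ge R$ is $O(R^{-\infty})$ in operator norm, even after multiplication by $\Xi(x)-\Xi(y)$. On the remaining part $x,y\in B(x_0,5R)$ and $|\Xi(x)-\Xi(y)|\le\Lambda R|x-y|$. Schur's test gives (i) and (ii).

For (iii), let $z\in B(z_0,R)$. The number $\la g_{z'},(1-\Pi)g_z\ra$ is the integral of $1-\alpha_R$ against a Gaussian centred at $(z+z')/2$ and oscillating with frequency $|z-z'|$. It is therefore $O((R+|z-z'|)^{-N})$ for every $N$. Thus $\|(1-\Pi)g_z\|_{L^2}=O(R^{-\infty})$, and (iii) follows from $\|U[\Pi F]\|_{L^2}=\|\Pi F\|_{L^2}$.
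\end{proof}

\end{document}
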